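\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\usepackage[margin=3cm]{geometry}

\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection\hspace{8pt}}{3pt}{}[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\P{\mathcal{P}}
\def\Psym{\mathcal{P}_{\textnormal{sym}}}
\def\ALip{\operatorname{ALip}}
\def\law{\operatorname{Law}}
\def\gN{\gamma^{\otimes N}}
\def\fN{f^{\otimes N}}
\renewcommand{\mid}{\,\vert\,}

\title{Short proofs of chaos for rescaled measures on Kac's sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cortez and Tossounian proved that normalizing a vector of $N$ i.i.d.\ variables produces a sequence of measures on Kac's sphere that is chaotic in the entropic, Fisher information and $L^1$ senses. We give short proofs of these theorems, under the same or weaker hypotheses. Giving the normalized vector the length of an independent Gaussian vector preserves its relative entropy and barely moves it. Entropic chaos follows in a few lines, and so does the rate $N^{-1/2}$ under finite Fisher information and four moments, where the earlier exponent was below $1/8$. The $L^1$ theorem follows from smoothing by a random dilation. No central limit theorem and no conditioned tensor product is needed.
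\end{abstract}

\section{Introduction}

\subsection{Chaotic sequences}

This article concerns the asymptotic independence of $N$ velocities whose total energy is fixed. Their state space is \emph{Kac's sphere} $S^{N-1}=\{x\in\RR^N:|x|^2=N\}$, on which Kac \cite{kac} built his stochastic model of a dilute gas. The equilibrium of the model is the uniform probability measure $\sigma^N$, and its one-particle counterpart is the standard Gaussian law $\gamma$ on $\RR$.

\begin{defi}[Kac's chaos]
Let $f\in\P(\RR)$. A sequence $G^N\in\Psym(\RR^N)$ is \emph{$f$-chaotic} if, for each fixed $k$, its $k$-particle marginal $\Pi_kG^N$ tends weakly to $f^{\otimes k}$.
\end{defi}

Two stronger notions take all the coordinates into account. They are due to Carlen, Carvalho, Le Roux, Loss and Villani \cite{cclv} and to Hauray and Mischler \cite{hm}. For $\mu=h\nu$, the relative entropy and relative Fisher information are
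\[
H(\mu\mid\nu)=\int h\log h\,d\nu,
\qquad
I(\mu\mid\nu)=\int\frac{|\nabla h|^2}{h}\,d\nu .
\]

\begin{defi}[entropic and Fisher information chaos]
An $f$-chaotic sequence $G^N\in\Psym(S^{N-1})$ is \emph{entropically chaotic} to $f$ if $\frac1NH(G^N\mid\sigma^N)\to H(f\mid\gamma)<\infty$. It is \emph{Fisher information chaotic} to $f$ if the same holds with $I$ in place of $H$.
\end{defi}

\subsection{Measures rescaled to Kac's sphere}

The classical examples are obtained by conditioning $\fN$ to the sphere. Their analysis rests on local limit theorems, see \cite{cclv,ce,hm}. One can instead project along rays.

\begin{defi}[rescaled tensor product]
Write $\hat x=\sqrt N x/|x|$ for $x\in\RR^N\setminus\{0\}$. If $f\in\P(\RR)$ gives no mass to $0$, then $\hat f^N$ denotes the law of $\hat X$ for $X\sim\fN$.
\end{defi}

This construction was used for Wasserstein estimates in \cite{fg,cf}, and it appears in recent work on the Landau equation \cite{flw}. Its systematic study is due to Cortez and Tossounian \cite{ct}.\footnote{Statement numbers for \cite{ct} refer to the arXiv version of April 2022.} Their central result is that $\hat f^N$ is entropically chaotic whenever $\int x^2f(dx)=1$ and $H(f\mid\gamma)<\infty$, with a polynomial rate under further assumptions. They also prove chaos in $L^1$ and in the Fisher information sense.

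For the entropy they use explicit density formulas, together with an estimate of exponential moments on the sphere that comes from the central limit theorem. For the rate they compare $\hat f^N$ with the conditioned tensor product. This requires a bound on the Fisher information of both sequences, the HWI inequality on the sphere, and an extension of the local limit theorem of \cite{hm}.

Our tool is the extension of a measure from the sphere to $\RR^N$ by an independent Gaussian radius. The tool is not new. Einav \cite{einav} combined this extension with Gaussian superadditivity and the HWI inequality to refine the subadditivity of entropy on the sphere, under moment and Fisher information bounds. It also appears in \cite{ct}, as the \emph{angular version}, where it serves to prove upper bounds. Our observation is that, viewed as a coupling, it gives the lower bounds and the rate almost immediately.

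\subsection{Main contribution and structure of the article}

For independent $X\sim\fN$ and $Z\sim\gN$, our proof of entropic chaos amounts to
\[
H\Big(\law\Big(\frac{|Z|}{|X|}X_1\Big)\,\Big\vert\,\gamma\Big)
\ \le\ \frac1NH(\hat f^N\mid\sigma^N)\ \le\ H(f\mid\gamma).
\]
Since $|Z|/|X|\to1$, lower semicontinuity closes the gap.

Section \ref{sec:kac} treats Kac's chaos and the Wasserstein distance. In Section \ref{sec:L1}, which the later sections do not use, Theorem \ref{thm:L1} gives the $L^1$ result \cite[Theorem 10]{ct}, with a larger exponent that does not depend on the number of coordinates.

Section \ref{sec:ent} contains the main results. Theorem \ref{thm:ent} is entropic chaos \cite[Theorem 27]{ct}, and Theorem \ref{thm:rate} strengthens its quantitative form \cite[Theorem 32]{ct}.

In Section \ref{sec:fisher}, Theorem \ref{thm:fisher} is Fisher information chaos \cite[Theorem 34]{ct}. Theorem \ref{thm:general} recovers the estimate for general sequences \cite[Theorem 28]{ct}, which improved \cite[Theorem 4.17]{hm}, and removes its higher moment assumption.

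Section \ref{sec:concl} lists some open questions. The Appendix proves the Gaussian HWI inequality, which is needed only for Theorems \ref{thm:rate} and \ref{thm:general}. No result of \cite{ct} is assumed. We do not revisit its side results on moments, on $W_r$ for $r>2$, on rescaling non-product measures, or on conditioned tensor products.

\subsection{Notation}

The following conventions hold throughout, with $N\ge2$.
\begin{itemize}
\item $\P$, $\P_p$ and $\Psym$ denote probability measures, those with a finite $p$-th moment, and those invariant under permutations of the coordinates. We say that $f\in\P(\RR)$ has \emph{unit energy} if $\int x^2f(dx)=1$. The quadratic Wasserstein distance for the Euclidean norm is $W_2$.

\item $X_1,X_2,\dots$ are i.i.d.\ with law $f$. We set $X=(X_1,\dots,X_N)$ and $Q_N=|X|^2/N$.

\item $Z\sim\gN$ is independent of everything else, and $R_N=|Z|/\sqrt N$. Then $Z=R_N\hat Z$, where $\hat Z\sim\sigma^N$ is independent of $R_N$. Moments of the chi-square law give
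\begin{equation}\label{eq:R}
\EE(R_N-1)^2\le\EE(R_N^2-1)^2=\frac2N,
\qquad
\EE R_N^{-2}=\frac N{N-2}\quad(N\ge3).
\end{equation}

\item $H$ and $I$ are infinite if there is no density $h$. Gradients are weak, and $I=\infty$ unless $h\in W^{1,1}_{\rm loc}$.\footnote{The definition in \cite{ct} mentions continuous derivatives. The usual weak reading is needed there too: for a smooth positive $f$ with polynomial tails and large $N$, the density of $\hat f^N$ is unbounded near the coordinate axes.} On the sphere we use the tangential gradient $\nabla_S$.

\item We use the Donsker--Varadhan formula on Polish spaces \cite[Lemma 1.4.3]{de},
\begin{equation}\label{eq:DV}
H(\mu\mid\nu)=\sup_{\phi\in C_b}\Big\{\int\phi\,d\mu-\log\int e^\phi\,d\nu\Big\},
\end{equation}
and the fact that $H$ does not increase when both measures are pushed forward by the same measurable map, which is Jensen's inequality.
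\end{itemize}

\section{Kac's chaos}\label{sec:kac}

The von Bahr--Esseen inequality \cite{vbe} states that $\EE|\sum_{i\le N}\zeta_i|^s\le2N\,\EE|\zeta_1|^s$ for centred i.i.d.\ variables and $1\le s\le2$. Hence, if $f\in\P_p(\RR)$ has unit energy and $2<p\le4$,
\begin{equation}\label{eq:Q}
\EE|Q_N-1|^{p/2}\le C_fN^{1-p/2},\qquad C_f:=2\,\EE|X_1^2-1|^{p/2}.
\end{equation}
The next statement contains \cite[Theorem 7]{ct}. It uses the natural coupling, as in \cite{fg,cf}.

\begin{thm}[chaos for rescaled tensor products]\label{thm:kac}
If $f$ has unit energy and gives no mass to $0$, then $\hat f^N$ is $f$-chaotic. If also $f\in\P_p(\RR)$ with $2<p\le4$, then
\[
\frac1NW_2(\hat f^N,\fN)^2\le C_fN^{1-p/2}.
\]
\end{thm}

\begin{proof}
By the law of large numbers, $\hat X_i=X_i/\sqrt{Q_N}\to X_i$ almost surely for each $i$. Moreover,
\[
\frac1N|\hat X-X|^2=(\sqrt{Q_N}-1)^2\le\min\{|Q_N-1|,|Q_N-1|^2\}\le|Q_N-1|^{p/2},
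\]
and \eqref{eq:Q} applies.
\end{proof}

\section{Chaos in \texorpdfstring{$L^1$}{L1}}\label{sec:L1}

\begin{defi}[almost Lipschitz functions, \cite{ct}]
For $r\ge0$, a function $f\in L^1(\RR)$ is in $\ALip(r)$ if there is $L$ such that, for every $\epsilon>0$, some $L\epsilon^{-r}$-Lipschitz function $g$ satisfies $\|f-g\|_1\le\epsilon$.
\end{defi}

\begin{thm}[chaos in $L^1$]\label{thm:L1}
Let $f$ be a probability density with unit energy. Then $\Pi_k\hat f^N\to f^{\otimes k}$ in $L^1(\RR^k)$ for each $k$. If also $f\in\ALip(r)\cap\P_{2+\delta}(\RR)$ with $0<\delta\le2$, there is $C$, independent of $k$ and $N$, such that for all $k\le N$
\[
\|\Pi_k\hat f^N-f^{\otimes k}\|_1\le CkN^{-\theta},
\qquad\theta=\frac{\delta}{4+\delta+r(2+\delta)}.
\]
\end{thm}

The bound in \cite{ct} is $C_0N^{-\eta}$ with $\eta=\delta/(k+5+\delta+r(2+\delta))$. It follows from ours, even with $C_0$ independent of $k$. Indeed, for $c=\delta/\theta$ we have $\eta/\theta\le\min\{1,c/k\}$, so $\min\{1,kN^{-\theta}\}\le(kN^{-\theta})^{\eta/\theta}\le e^cN^{-\eta}$.

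The proof adapts a familiar device, smoothing by an auxiliary random variable. We choose that variable so that the rescaling acts on it as a translation.

\begin{proof}
Let $d$ be the total variation distance between the laws of two random vectors, that is, half their $L^1$ distance. Put
\[
\omega(v)=d\big(X_1/\sqrt v,X_1\big)=\tfrac12\big\|\sqrt vf(\sqrt v\,\cdot)-f\big\|_1\le1,\qquad v>0.
\]
Dilations are continuous in $L^1$, so $\omega(v)\to0$ as $v\to1$.

Fix $k<N$. Let $U=(X_1,\dots,X_k)$ and $B=\frac1N\sum_{i>k}X_i^2$, and let $V$ be uniform on $[1,1+N^{-1/2}]$ and independent of $X$. For any positive variable $A$ independent of $U$, conditioning on $A$ and changing one coordinate at a time gives
\begin{equation}\label{eq:dil}
d\big(U/\sqrt A,U\big)\le k\,\EE\omega(A).
\end{equation}
The map $\Psi(u)=u/\sqrt{1+|u|^2/N}$ satisfies $\Psi(U/\sqrt A)=U/\sqrt{A+|U|^2/N}$. Consider the chain
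\[
(\hat X_1,\dots,\hat X_k)=\Psi\Big(\frac U{\sqrt B}\Big),
\qquad
\Psi\Big(\frac U{\sqrt V}\Big)=\frac U{\sqrt{V+|U|^2/N}},
\qquad
\frac U{\sqrt V},
\qquad U.
\]
Applying $\Psi$ cannot increase $d$, so by \eqref{eq:dil} the first step costs at most $k\EE\omega(B)+k\EE\omega(V)$. Given $U$, the second step shifts a uniform law of width $N^{-1/2}$ by $|U|^2/N$, so it costs at most $\EE|U|^2/\sqrt N=k/\sqrt N$. The last step is \eqref{eq:dil} again. Therefore
\begin{equation}\label{eq:L1}
\tfrac12\|\Pi_k\hat f^N-f^{\otimes k}\|_1\le k\big(\EE\omega(B)+2\EE\omega(V)+N^{-1/2}\big).
\end{equation}
For fixed $k$, both $B$ and $V$ tend to $1$ in probability, which proves the first claim.

For the rate, let $p=2+\delta$ and $\alpha=(1+r+2/p)^{-1}$, so that $\theta=\alpha\delta/p\le\alpha/2\le1/2$. Let $\lambda=\sqrt v\in[\frac12,2]$ and $t=|\lambda-1|>0$. Replace $f$ by its Lipschitz approximation on $[-K,K]$, and use Markov's inequality outside. This gives
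\[
2\omega(v)\le t+2\|f(\lambda\,\cdot)-f\|_1\le t+2\big(3\epsilon+L\epsilon^{-r}tK^2+CK^{-p}\big).
\]
With $\epsilon=t^\alpha$ and $K=\epsilon^{-1/p}$, each term is at most $Ct^\alpha$. Since $t\le|v-1|$ and $\omega\le1$, we get $\omega(v)\le C|v-1|^\alpha$ for all $v>0$.

We may assume $k<\sqrt N$, since otherwise $kN^{-\theta}\ge1$. Then \eqref{eq:Q} gives $\EE|B-1|\le\EE|Q_N-1|+k/N\le CN^{-\delta/p}$. By Jensen's inequality $\EE\omega(B)\le CN^{-\theta}$, while $\EE\omega(V)\le CN^{-\alpha/2}\le CN^{-\theta}$. Now apply \eqref{eq:L1}.
\end{proof}

\section{Entropic chaos}\label{sec:ent}

\begin{defi}[angular version, \cite{einav,ct}]
For $G\in\P(S^{N-1})$ and $Y\sim G$, let $\check G\in\P(\RR^N)$ be the law of $R_NY$.
\end{defi}

In the polar coordinates $(|x|/\sqrt N,\hat x)$, the measures $\check G$ and $\gN$ become $\law(R_N)\otimes G$ and $\law(R_N)\otimes\sigma^N$. Also, $\EE|R_NY-Y|^2=N\EE(R_N-1)^2\le2$ by \eqref{eq:R}. Hence
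\begin{equation}\label{eq:lift}
H(\check G\mid\gN)=H(G\mid\sigma^N),
\qquad
W_2(\check G,G)\le\sqrt2 .
\end{equation}
We start with a short proof of the lower bound of \cite[Theorem 12]{cclv}.

\begin{lem}[lower bound for the entropy]\label{lem:Hlow}
If $G^N\in\Psym(S^{N-1})$ and $\Pi_1G^N\to f$ weakly, then $\liminf_N\frac1NH(G^N\mid\sigma^N)\ge H(f\mid\gamma)$.
\end{lem}

\begin{proof}
Let $\phi\in C_b(\RR)$ and $Y\sim G^N$. Testing \eqref{eq:DV} with $\phi(x_1)+\dots+\phi(x_N)$ gives
\[
\frac1NH(G^N\mid\sigma^N)=\frac1NH(\check G^N\mid\gN)\ge\EE\phi(R_NY_1)-\log\int e^\phi\,d\gamma .
\]
Since $R_N\to1$ in probability, $\EE\phi(R_NY_1)\to\int\phi\,df$. Take the supremum over $\phi$.
\end{proof}

\begin{thm}[entropic chaos for rescaled tensor products]\label{thm:ent}
If $f$ has unit energy and $H(f\mid\gamma)<\infty$, then $\hat f^N$ is entropically chaotic to $f$.
\end{thm}

\begin{proof}
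The map $x\mapsto\hat x$ sends $\fN$ to $\hat f^N$ and $\gN$ to $\sigma^N$. Thus
\begin{equation}\label{eq:up}
H(\hat f^N\mid\sigma^N)\le H(\fN\mid\gN)=NH(f\mid\gamma).
\end{equation}
Theorem \ref{thm:kac} gives Kac's chaos, and Lemma \ref{lem:Hlow} then gives the matching lower bound.
\end{proof}

To obtain a rate, we use the Gaussian HWI inequality of Otto and Villani \cite{ov} in the following form. A proof is included in the Appendix.

\begin{lem}[HWI inequality]\label{lem:HWI}
If $\mu,\nu\in\P_2(\RR^N)$ and $I(\mu\mid\gN)<\infty$, then
\[
H(\mu\mid\gN)\le H(\nu\mid\gN)+W_2(\mu,\nu)\sqrt{I(\mu\mid\gN)}.
\]
In particular, taking $\nu=\gN$, the left side is finite.
\end{lem}

\begin{thm}[quantitative entropic chaos]\label{thm:rate}
Let $f\in\P_p(\RR)$, $2<p\le4$, have unit energy and $I(f\mid\gamma)<\infty$. Then
\[
0\le H(f\mid\gamma)-\frac1NH(\hat f^N\mid\sigma^N)
\le\sqrt{I(f\mid\gamma)}\,\big(\sqrt{C_f}+\sqrt2\big)\,N^{-(p-2)/4}.
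\]
\end{thm}

\begin{proof}
The first inequality is \eqref{eq:up}. Apply Lemma \ref{lem:HWI} to $\mu=\fN$, whose Fisher information is $NI(f\mid\gamma)$, and to the angular version $\nu$ of $\hat f^N$. By \eqref{eq:lift},
\[
NH(f\mid\gamma)-H(\hat f^N\mid\sigma^N)\le\sqrt{NI(f\mid\gamma)}\,\big(W_2(\fN,\hat f^N)+\sqrt2\big).
\]
Divide by $N$ and use Theorem \ref{thm:kac}.
\end{proof}

Theorem 32 of \cite{ct} assumes $I(f\mid\gamma)<\infty$ and a moment of order $k>4$. Its rate is $N^{-\eta}+N^{-(k/4-1)}$ with $\eta<\frac{k-2}{8(k+1)}$. Under those hypotheses we may take $p=4$, which gives $N^{-1/2}$.

\section{Fisher information chaos}\label{sec:fisher}

\begin{thm}[Fisher information chaos for rescaled tensor products]\label{thm:fisher}
If $f$ has unit energy and $I(f\mid\gamma)<\infty$, then $\hat f^N$ is Fisher information chaotic to $f$.
\end{thm}

This follows from Theorem \ref{thm:kac} and the next two propositions. The first is the inequality in \cite[Theorem 4.15]{hm}, and we prove it just as Lemma \ref{lem:Hlow}. The role of \eqref{eq:DV} is played by the standard dual formula (cf.\ \cite[Section 3]{hm})
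\begin{equation}\label{eq:dual}
I(f\mid\gamma)=\sup_{\psi\in C_c^\infty(\RR)}\int T\psi\,df,
\qquad T\psi(x):=2x\psi(x)-2\psi'(x)-\psi(x)^2 .
\end{equation}
Indeed, if $f'+xf=sf$ with $s\in L^2(f)$, the integral equals $\int(2s\psi-\psi^2)\,df$, whose supremum is $\int s^2df=I(f\mid\gamma)$. Conversely, if the supremum is finite, the Riesz representation theorem provides such an $s$.

We also need the analogue of \eqref{eq:lift}, found in \cite[Proposition 35]{ct}. Let $N\ge3$, and let $G=g\sigma^N$ have finite Fisher information. The density of $\check G$ with respect to $\gN$ is $g(\hat x)$. Its gradient is $\frac{\sqrt N}{|x|}(\nabla_Sg)(\hat x)$, the origin being removable for $W^{1,1}$. Thus polar coordinates and \eqref{eq:R} give
\begin{equation}\label{eq:liftI}
I(\check G\mid\gN)=\frac N{N-2}\,I(G\mid\sigma^N).
\end{equation}

\begin{prop}[lower bound]\label{prop:Ilow}
If $G^N\in\Psym(S^{N-1})$ and $\Pi_1G^N\to f$ weakly, then $\liminf_N\frac1NI(G^N\mid\sigma^N)\ge I(f\mid\gamma)$.
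\end{prop}

\begin{proof}
Only those $N\ge3$ with $I(G^N\mid\sigma^N)<\infty$ matter. Let $Y\sim G^N$, write $\check G^N=h\gN$, and put $s_i=\partial_ih/h$. For $\psi\in C_c^\infty(\RR)$ we have $s_i^2\ge2s_i\psi(x_i)-\psi(x_i)^2$. Integrating by parts in $x_i$, we obtain
\[
\frac{I(G^N\mid\sigma^N)}{N-2}=\frac1N\sum_{i=1}^N\int s_i^2\,d\check G^N\ge\EE\,T\psi(R_NY_1).
\]
The right side tends to $\int T\psi\,df$, and \eqref{eq:dual} concludes.
\end{proof}

The second proposition is \cite[Proposition 36]{ct}. We keep the convexity argument used there. Lagrange's identity replaces the integration by parts, the study of boundary terms, and the separate case $N=2$.

\begin{prop}[upper bound]\label{prop:Iup}
If $f$ has unit energy and $I(f\mid\gamma)<\infty$, then $I(\hat f^N\mid\sigma^N)\le(N-1)I(f\mid\gamma)$.
\end{prop}

\begin{proof}
Let $\rho=f/\gamma$, $h=\rho^{\otimes N}$ and $\xi=(\nabla h/h)(X)$. The pairs $(X_i,\xi_i)$ are i.i.d., with $\xi_i=(\rho'/\rho)(X_i)$ and $\EE\xi_i^2=I(f\mid\gamma)$. In polar coordinates, the density $g$ of $\hat f^N$ with respect to $\sigma^N$ satisfies
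\[
g(y)=\EE\,h(R_Ny),\qquad\nabla_Sg(y)=\EE\big[R_N\,\pi_y\nabla h(R_Ny)\big],
\]
where $\pi_y$ is the orthogonal projection onto $y^\perp$. The second identity holds weakly by Fubini's theorem, since $\sqrt N\,\EE[R_N|\nabla h(Z)|]=\EE[|X||\xi|]<\infty$. By the Cauchy--Schwarz inequality,
\[
\frac{|\nabla_Sg(y)|^2}{g(y)}\le\EE\,\frac{R_N^2\,|\pi_y\nabla h(R_Ny)|^2}{h(R_Ny)} .
\]
Integrating against $\sigma^N(dy)$ turns $R_Ny$ into $Z$. With Lagrange's identity, this gives
\[
I(\hat f^N\mid\sigma^N)\le\frac1N\EE\big[|X|^2|\xi|^2-(X\cdot\xi)^2\big]=\frac1N\sum_{i<j}\EE(X_i\xi_j-X_j\xi_i)^2 .
\]
Each of the $N(N-1)/2$ terms equals $2I(f\mid\gamma)-2(\EE X_1\xi_1)^2\le2I(f\mid\gamma)$.
\end{proof}

The proof of Theorem \ref{thm:rate} now extends to any sequence with bounded Fisher information per particle.

\begin{thm}[entropic chaos for general sequences]\label{thm:general}
Let $G^N\in\Psym(S^{N-1})$ be $f$-chaotic, with $I(G^N\mid\sigma^N)\le MN$ for all $N$. Then, for $N\ge3$,
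\[
\Big|\frac1NH(G^N\mid\sigma^N)-H(f\mid\gamma)\Big|\le\sqrt{\frac{3M}N}\,\big(W_2(G^N,\fN)+\sqrt2\big).
\]
If $f$ has unit energy, the right side tends to $0$, so $G^N$ is entropically chaotic to $f$.
\end{thm}

The uniform moment bound assumed in \cite[Theorem 28]{ct} forces $f$ to have unit energy, so that case is covered.

\begin{proof}
Fatou's lemma gives $f\in\P_2(\RR)$. By Proposition \ref{prop:Ilow} and \eqref{eq:liftI}, both $\fN$ and $\check G^N$ have Fisher information at most $3MN$ relative to $\gN$. Apply Lemma \ref{lem:HWI} to this pair in both orders, and use \eqref{eq:lift}.

The last claim is a standard property of chaos (cf.\ \cite{hm}). Take $Y\sim G^N$, sort the coordinates of $X$ and of $Y$, and apply the same independent uniform permutation to both. This coupling shows that $\frac1NW_2(G^N,\fN)^2\le\EE W_2(m_X,m_Y)^2$, where $m_X$ and $m_Y$ are the empirical measures. Both converge weakly to $f$ in probability \cite[Proposition 2.2]{sz}, and their second moments $Q_N$ and $1$ converge to that of $f$. Hence $W_2(m_X,m_Y)\to0$ in probability. Its square is at most $2Q_N+2$, which is uniformly integrable, so the expectation tends to $0$.
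\end{proof}

\section{Conclusion and open questions}\label{sec:concl}

The entropy and Fisher information theorems for $\hat f^N$ reduce to the corresponding facts for the Gaussian product measure. Cortez and Tossounian asked for a rate of entropic chaos that avoids conditioned tensor products and weakens their hypotheses. Theorem \ref{thm:rate} gives one with $2+\epsilon$ moments, but it still assumes finite Fisher information. We do not claim that its exponent is optimal. Their question about a rate for Fisher information chaos is not settled here.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:HWI}]
We follow the semigroup argument of Bobkov, Gentil and Ledoux \cite{bgl}. All entropies and Fisher informations are relative to $\gN$. Write $\mu=h\gN$, and suppose first that $h$ lies between two positive constants.

Let $P_t$ be the Ornstein--Uhlenbeck semigroup. It is symmetric in $L^2(\gN)$, and its kernel at $x$ is the law of $e^{-t}x+\sqrt{1-e^{-2t}}Z$. The relative entropy between the kernels at $x$ and $y$ is $|x-y|^2/(2(e^{2t}-1))\le|x-y|^2/(4t)$. So, for $u=P_th$, formula \eqref{eq:DV} gives
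\[
P_t(\log u)(x)\le\log P_tu(y)+\frac{|x-y|^2}{4t}.
\]
Integrate against an optimal coupling of $\mu$ and $\nu$. By symmetry, the left side becomes $H(u\gN)$. By \eqref{eq:DV}, $\int\log P_tu\,d\nu\le H(\nu)$, because $\int P_tu\,d\gN=1$.

Next, integration by parts gives $\frac d{ds}H(P_sh\,\gN)=-I(P_sh\,\gN)$. The identity $\nabla P_sh=e^{-s}P_s\nabla h$ and the Cauchy--Schwarz inequality give $I(P_sh\,\gN)\le I(\mu)$. Therefore
\[
H(\mu)\le H(u\gN)+tI(\mu)\le H(\nu)+\frac{W_2(\mu,\nu)^2}{4t}+tI(\mu),
\]
and optimizing over $t>0$ proves the inequality.

For general $h$, apply this to $\mu_n=c_n\min\{\max\{h,1/n\},n\}\gN$, where $c_n\to1$ is the normalizing constant. Then $I(\mu_n)\le c_nI(\mu)$, and $\mu_n\to\mu$ in $W_2$ by dominated convergence. Finally, $H(\mu)\le\liminf_nH(\mu_n)$ by \eqref{eq:DV}.
\end{proof}

\end{document}
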